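\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}
\calclayout

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\shO}{\mathscr{O}}
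\newcommand{\OX}{\mathscr{O}_X}
\newcommand{\Dmod}{\mathscr{D}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Weighted Hodge ideals and arbitrary singularities]{Weighted multiplier and Hodge ideals of divisors with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute from a log-resolution the graded pieces of the weight filtration on the localization along any reduced hypersurface. The quotient of two consecutive weighted multiplier ideals is a direct sum of torsion-free sheaves on subvarieties, and we show that their ranks are Hodge numbers of open subsets of the fibers of the resolution. For isolated singularities this is a theorem of Olano. For the higher weighted Hodge ideals we prove that the fiber no longer determines the answer, and we give an exact formula in terms of intersection maps. We also find a sharp range in which these invariants can be read from the link.
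\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced effective divisor $D$ on a smooth irreducible complex variety $X$ of dimension $n$, with complement $j\colon U\hookrightarrow X$. The $\Dmod_X$-module $\OX(*D)$ inherits a Hodge filtration and a weight filtration from the mixed Hodge module $M=j_*\QQ^H_U[n]$. The first one gives the Hodge ideals $I_p(D)$ of Musta\c{t}\u{a} and Popa \cite{MP19a}. The two together give the weighted Hodge ideals of Olano \cite{Ol22}, \cite{Ol23}:
$$F_pW_{n+l}\OX(*D)=I_p^{W_l}(D)\otimes\OX((p+1)D).$$
For $p=0$ these are the weighted multiplier ideals, which increase from the adjoint ideal ($l=1$) to the multiplier ideal $\mathcal{J}((1-\epsilon)D)$ ($l=n$). Up to a line bundle, the quotient $I_p^{W_l}(D)/I_p^{W_{l-1}}(D)$ is the sheaf
$$C_{l,p}:=\omega_X\otimes F_p\gr^W_{n+l}\OX(*D),$$
and we write $C_l=C_{l,0}$.

Suppose that $x\in D$ is an isolated singularity, and that $G$ is the exceptional divisor of a log-resolution of $D$ at $x$. Olano proved in \cite[Theorem B]{Ol22} that
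$$\dim (C_l)_x=h^{0,n-l}(H^{n-2}(G))\qquad\text{for } l\geq 2.$$
He later expressed $\dim(C_{l,p})_x$ for every $p$ through the Hodge numbers of $G$, again for isolated singularities \cite[Theorem B]{Ol23}. For other singularities, taking hyperplane sections gives the rank of $C_l$ along the components of $D_{\rm sing}$ of maximal dimension (see the last section of \cite{Ol22}). This says nothing about smaller subvarieties. For instance, it does not see $C_l$ at all when $l>\codim_X D_{\rm sing}$.

In this paper we remove the assumption on the singularities, for all $l$ and all $p$. By Saito's decomposition by strict support, we can write
$$\gr^W_{n+l}M\cong\bigoplus_Z \IC_Z\big(\VV_{l,Z}^{\vee}(-r)\big),\qquad r=\codim_X Z.$$
Here $Z$ runs over the irreducible closed subvarieties of $X$, and $\VV_{l,Z}$ is a variation of Hodge structure of weight $r-l$ on a dense open subset of $Z$. Only finitely many $Z$ contribute, and they are closures of strata of any given Whitney stratification of $(X,D)$. The problem is to compute these variations and their Hodge numbers
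$$v^{p,q}(Z):=h^{p,q}(\VV_{l,Z}),\qquad l=r-p-q.$$
We denote by $C_{l,p}(Z)$ and $C_l(Z)$ the summands of $C_{l,p}$ and $C_l$ indexed by $Z$.

Fix $Z\subseteq D$ and a general point $z\in Z$. Let $f\colon Y\to X$ be a projective log-resolution of $(X,D)$ which is an isomorphism over $U$, and let $E=f^{-1}(D)_{\rm red}=\bigcup_{i\in I}E_i$. After further blowups $f$ is \emph{adapted to $Z$}, meaning that $f^{-1}(Z)=\bigcup_{i\in I_Z}E_i$ for a subset $I_Z\subseteq I$. The \emph{open fiber} is
$$E_z^{\circ}=f^{-1}(z)\smallsetminus\bigcup_{i\notin I_Z}E_i.$$
By the \emph{normal case} we mean that $D$ is normal and $Z\subseteq D_{\rm sing}$. We then also fix a projective resolution $g\colon\tilde D\to D$, which is an isomorphism over the smooth locus, such that $G=g^{-1}(D_{\rm sing})_{\rm red}$ is a simple normal crossings divisor and $g^{-1}(Z)$ is a union of components of $G$. The open fiber $G_z^\circ$ is defined in the same way.

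\begin{introthm}\label{thmA}
Let $D$ be any reduced divisor and $l\geq 1$. For every irreducible closed $Z\subseteq D$, of codimension $r$ in $X$, the summand $C_l(Z)$ of $C_l$ is a torsion-free $\shO_Z$-module, and
$$\rank C_l(Z)=h^{0,r-l}\big(H_c^{r-1}(E_z^\circ)\big).$$
In the normal case we also have
$$\rank C_l(Z)=h^{0,r-l}\big(H_c^{r-2}(G_z^\circ)\big).$$
\end{introthm}

If $Z$ is an isolated singular point, then $r=n$ and $G_z^\circ=G$, and the second formula is Olano's. As an example of a new case, let $D\subseteq\CC^n$, $n\geq3$, be the cone over any reduced hypersurface $\Gamma\subseteq\PP^{n-1}$. Then the summand of $C_l$ at the vertex has length $h^{0,n-l}(H^{n-2}(\Gamma))$ (see Proposition \ref{cones}).

\medskip

The remaining Hodge numbers need one more ingredient. A \emph{stratum} is a connected component $S$ of an intersection of components of $E$, and $Y$ itself counts as a stratum. We call $S$ \emph{inner} if $f(S)\subseteq Z$, and \emph{outer} otherwise. A subscript $z$ denotes the fiber over $z$. An outer stratum has an \emph{intersection map}
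$$\iota_S\colon\bigoplus_{i\in I_Z}H^{m-2}\big((S\cap E_i)_z\big)(-1)\longrightarrow\bigoplus_{i'\in I_Z}H^{m}\big((S\cap E_{i'})_z\big).$$
For $i\neq i'$, its entry is the restriction to $(S\cap E_i\cap E_{i'})_z$ followed by the Gysin map. For $i=i'$, it is the cup product with $c_1(\shO_Y(E_i))$. All the varieties involved are smooth and projective. When $Y$ is a surface and $Z$ a point, $\iota_Y$ is the intersection matrix of the exceptional curves. We set
$$A^m(S)=\begin{cases}H^m(S_z)&\text{if $S$ is inner,}\\ \im\iota_S&\text{if $S$ is outer,}\end{cases}\qquad\quad A^m(E(k))=\bigoplus_{\codim_Y S=k}A^m(S).$$
These are pure Hodge structures of weight $m$, and the alternating sums of the restriction maps turn $A^m(E(\bullet))$ into a complex. The following is our main result.

\begin{introthm}\label{thmB}
Let $D$ be any reduced divisor, and let $Z\subseteq D$ be irreducible and closed, of codimension $r$ in $X$. For every $l$, the complex
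$$0\to A^{r-l}(E(0))\to A^{r-l}(E(1))\to A^{r-l}(E(2))\to\cdots$$
is exact outside of degree $l$, and its cohomology in degree $l$ is the fiber of $\VV_{l,Z}$ at $z$. As $z$ varies, this is an isomorphism of variations of Hodge structure. In particular, for $l=r-p-q$,
$$v^{p,q}(Z)=\sum_{S}(-1)^{l-\codim_Y S}\,h^{p,q}\big(A^{p+q}(S)\big).$$
In the normal case, and for $l\geq1$, the variation $\VV_{l,Z}$ is also given by the cohomology in degree $l-1$ of the complex $A^{r-l}(G(\bullet))$ formed from the strata of $(\tilde D,G)$.
\end{introthm}

This determines the Hodge modules $\gr^W_{n+l}M$, and hence all the composition factors of $\OX(*D)$. It does not describe the extensions between them. For the ideals we obtain the following.

\begin{introcor}\label{corC}
The sheaf $C_{l,p}(Z)$ has no associated point other than the generic point of $Z$. Its length at that point is
$$\sum_{s=0}^{p}\binom{r+p-s}{r}\sum_S(-1)^{l-\codim_Y S}\,h^{s,r-l-s}\big(A^{r-l}(S)\big).$$
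\end{introcor}

The intersection maps involve the normal bundles of the $E_i$. In view of Theorem \ref{thmA} and of \cite[Theorem B]{Ol23}, one would hope for a formula that uses only the cohomology of the fiber and of its strata. Such a formula exists exactly when $pq=0$.

\begin{introthm}\label{thmD}
Let $p,q\geq1$ and $n=p+q+4$. There are reduced divisors $D,D'\subseteq\CC^n$, with log-resolutions adapted to the origin, such that the two fibers over the origin are isomorphic as stratified varieties, while $v^{p,q}(0)$ is nonzero for $D$ and zero for $D'$. For $p=q=1$ there are such divisors already in $\CC^4$.
\end{introthm}

Next, we compare the numbers $v^{p,q}(Z)$ with the local topology of $D$. Let $B_z$ be a small ball around $z$. The group $H^r(B_z\smallsetminus D)$ is a stalk of $R^rj_*\QQ_U$, and so it carries a mixed Hodge structure. We write $\tilde\alpha$ for the minimal exponent, which is a positive rational number, or $\infty$ for a smooth divisor.

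\begin{introthm}\label{thmE}
Let $p,q\geq0$ be such that $l=r-p-q\geq1$, and let $k=\min\{p,q\}$. Then
$$v^{p,q}(Z)\geq h^{r-p,r-q}\big(H^r(B_z\smallsetminus D)\big).$$
Equality holds if $k=0$, or if $I^{W_l}_{k-1}(D)=I_{k-1}(D)$ on $X\smallsetminus Z$. In particular, it holds if $k<\tilde\alpha(D\smallsetminus Z)$.
\end{introthm}

The last bound is optimal: for every $k\geq1$, equality can fail when $p=q=k=\tilde\alpha(D\smallsetminus Z)$ (see Example \ref{sharp}).

Finally, Theorems \ref{thmA} and \ref{thmB} extend to the local cohomology modules along a closed subset of any codimension (Proposition \ref{loccoh}), and to $\QQ$-divisors (Proposition \ref{twisted}).

\medskip

The proofs rest on Saito's theory and on the weight spectral sequence, which is also the starting point of \cite{Ol22}. The idea that intersection forms detect the summands in the decomposition theorem is due to de Cataldo and Migliorini \cite{dCM05} (see also \cite[Section 3]{JMW14}). We apply it to all the strata at once. The torsion-freeness in Theorem \ref{thmA} is a standard consequence of strict support, and the supports that occur in a lowest Hodge piece were studied by Park \cite{Pa23}. For arbitrary singularities, Budur \cite{Bu03} and Budur and Saito \cite{BS05} related a punctual quotient of $\mathcal{J}((1-\epsilon)D)$ to the Milnor fiber. The case $k=0$ of Theorem \ref{thmE} is a weighted counterpart of their result, and its proof uses one of their observations. The weight filtration has also been described by Hepler when the normalization of $D$ is a rational homology manifold \cite{He18}. Formulas for the filtration steps, through the $V$-filtration or through direct images of logarithmic complexes, are given in \cite{Ol23} and \cite{Da25}, and algorithms in \cite{LP26}.

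\section{Preliminaries}

\subsection{Mixed Hodge modules}\label{mhm}
This section fixes the conventions and collects the results of \cite{Sa88} and \cite{Sa90} that we need. Cohomology has rational coefficients, $\cH^a$ is the cohomology of a complex of mixed Hodge modules, and $\DD$ is the duality functor. In the proofs we index Hodge filtrations as for right $\Dmod$-modules, so that
$$C_{l,p}=F_{p-n}\gr^W_{n+l}M\qquad\text{and}\qquad F_{-n-1}M=0.$$
The functors $F_s$ and $\gr^W_w$ are exact. We also use the following facts.

\begin{enumerate}
\item[(a)] A polarizable Hodge module $P$ of weight $w$ decomposes as $\bigoplus_Z\IC_Z(P_Z)$, where $P_Z$ is a variation of Hodge structure of weight $w-\dim Z$ on a dense open subset of $Z$ \cite[Theorem 3.21]{Sa90}. The functor $P\mapsto P_Z$ is exact, and $(\DD P)_Z=P_Z^\vee(\dim Z)$. The module $\IC_Z(P_Z)$ has no nonzero submodule or quotient with smaller support. In particular, no nonzero local section of its $\Dmod$-module is supported on a proper closed subset of $Z$.
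\item[(b)] If $f$ is projective and $P$ is as in (a), then $f_*P\cong\bigoplus_b(\cH^bf_*P)[-b]$, and $\cH^bf_*P$ is pure of weight $w+b$ \cite[Theorem 5.3.1]{Sa88}, \cite[(4.5.4)]{Sa90}.
\item[(c)] If $f$ is projective and $N$ is a mixed Hodge module, the spectral sequence with $E_1$-terms $\cH^bf_*\gr^W_wN$ degenerates at $E_2$, and the corresponding $E_2$-term is $\gr^W_{w+b}\cH^bf_*N$ \cite[Proposition 2.15]{Sa90}.
\end{enumerate}

From now on $i\colon Z\hookrightarrow X$ is an irreducible closed subvariety, of dimension $d$ and codimension $r$. To \emph{shrink} $X$ is to replace it by an open subset that meets $Z$. This does not change $P_Z$. After shrinking, $Z$ is smooth, and the finitely many mixed Hodge modules on $Z$ under consideration are variations of mixed Hodge structure shifted by $d$. We identify them with these variations. The identification lowers the weights by $d$, and $F_s$ corresponds to $\omega_Z\otimes F^{-s-d}$.

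With this convention, for a complex $K$ on $X$, the fiber of $\cH^{m+d}i^*K$ at $z$ is the $m$-th cohomology of the stalk $K_z$. If $K=f_*\QQ^H_S$ with $f\colon S\to X$ projective, this fiber is $H^m(S_z)$ with Deligne's mixed Hodge structure \cite[(4.4.3)]{Sa90}, \cite{Sa00}.

The first lemma is a functorial form of the principle from \cite{dCM05} mentioned in the introduction.

\begin{lemma}\label{image}
Let $K\cong\bigoplus_a(\cH^aK)[-a]$, with each $\cH^aK$ pure. After shrinking $X$, there are isomorphisms
$$(\cH^aK)_Z\cong\im\big[\cH^ai^!K\to\cH^ai^*K\big],$$
compatible with all morphisms between such complexes.
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Phi(K)$. This is an additive functor. Shrink $X$ so that no strict support of a module $\cH^bK$ is a proper subset of $Z$, and let $P$ be one of the summands with strict support. If its support is $Z$, then $i^!P=i^*P$ is concentrated in degree $0$. Otherwise $P$ has no nonzero submodule or quotient supported on $Z$, and therefore $\cH^bi^!P=0$ for $b\leq0$ and $\cH^bi^*P=0$ for $b\geq0$. It follows that $\Phi(P[-b])$ is $P_Z$ for $b=a$, and zero for $b\neq a$.

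Consider the natural morphisms $K\leftarrow\tau_{\leq a}K\to(\cH^aK)[-a]$. By the above, they induce isomorphisms on $\Phi$ when $K=P[-b]$, and by additivity they do so for the given $K$. The resulting isomorphism $\Phi(K)\cong(\cH^aK)_Z$ does not involve the choice of a splitting, so it is functorial.
\end{proof}

The second lemma is the observation in \cite[Remark 5.3(ii)]{BS05}.

\begin{lemma}\label{lowest}
Assume that $Z$ is smooth, and let $N$ be a mixed Hodge module on $X$ with $F_{s-1}N=0$. Then $F_{s-1}\cH^0i^*N=0$, and $F_s\cH^bi^*N=0$ for $b<0$.
\end{lemma}

\begin{proof}
The statement is local. If $Z$ is a hypersurface $(t=0)$, then $i^*N$ is the complex $[\psi_{t,1}N\to\phi_{t,1}N]$ in degrees $-1$ and $0$ \cite[Corollary 2.24]{Sa90}. By definition, $F_s\psi_{t,1}N=F_{s-1}\gr^V_{-1}N$ and $F_{s-1}\phi_{t,1}N=F_{s-1}\gr^V_0N$, and both vanish.

In general, write $i=i_1\circ i_2$, where $i_1$ is the inclusion of a smooth hypersurface, and use the spectral sequence $\cH^ai_2^*\cH^bi_1^*N\Rightarrow\cH^{a+b}i^*N$. Its terms vanish unless $a,b\leq0$. By induction on the codimension, $F_{s-1}$ vanishes on all of them, and $F_s$ vanishes on those with $(a,b)\neq(0,0)$.
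\end{proof}

\subsection{Mixed Hodge structure of the open fiber}\label{setting}
In order to treat $f$ and $g$ together, we work until the end of Section \ref{general} in the following setting. The variety $Y$ is smooth and equidimensional, $E=\bigcup_{i\in I}E_i$ is a simple normal crossings divisor on $Y$ with ordered components, and $f\colon Y\to X$ is any projective morphism. We denote by $E(k)$ the disjoint union of the strata of codimension $k$, so that $E(0)=Y$.

The words adapted, inner and outer, and the notation $E_z^\circ$, have the same meaning as in the introduction. If $f$ is adapted to $Z$, then a component of $\bigcap_{i\in J}E_i$ is inner if and only if $J$ meets $I_Z$. In that case we shrink $X$ so that all the inner strata are smooth over $Z$, and we consider the complex
$$R^m(k)=\bigoplus_{\substack{S\text{ inner}\\ \codim_YS=k}}H^m(S_z),\qquad k\geq1,$$
whose differential is the alternating sum of the restriction maps.

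\begin{lemma}\label{openfiber}
If $f$ is adapted to $Z$, then $H^k(R^m(\bullet))\cong\Gr^W_mH_c^{m+k-1}(E_z^\circ)$.
\end{lemma}

\begin{proof}
We claim that the extension by zero of $\QQ_{E_z^\circ}$ to $f^{-1}(z)$ is resolved by
$$\bigoplus_{\substack{S\text{ inner}\\ \codim_YS=1}}\QQ_{S_z}\longrightarrow\bigoplus_{\substack{S\text{ inner}\\ \codim_YS=2}}\QQ_{S_z}\longrightarrow\cdots.$$
For $J\subseteq I$, let $\Lambda(J)$ be the augmented cochain complex of the simplex on $J$, with the subsets of cardinality $k$ in degree $k$. It is acyclic if $J\neq\emptyset$, and it is $\QQ$ in degree $0$ otherwise. Take $y\in f^{-1}(z)$, and let $I_y\neq\emptyset$ index the components of $E$ through $y$. The stalk at $y$ of our complex, graded by codimension, is the kernel of the surjection $\Lambda(I_y)\to\Lambda(I_y\smallsetminus I_Z)$. This kernel is acyclic if $y\notin E_z^\circ$, and has cohomology $\QQ$ in degree $1$ if $y\in E_z^\circ$. The claim follows.

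The complex is the Mayer--Vietoris resolution of the pair $(f^{-1}(z),f^{-1}(z)\smallsetminus E_z^\circ)$ by smooth projective varieties. It therefore gives a spectral sequence of mixed Hodge structures $E_1^{k-1,m}=R^m(k)\Rightarrow H_c^{m+k-1}(E_z^\circ)$ (see \cite[Chapter 5]{PS08}). Since $R^m(k)$ is pure of weight $m$, it degenerates at $E_2$ and yields the graded pieces of the weight filtration.
\end{proof}

\section{Characterizations}

\subsection{A single stratum}
We now identify the Hodge structures $A^m(S)$ with summands in the decomposition theorem for $S\to X$.

\begin{definition}
For a stratum $S$, and after shrinking $X$, we define
$$\bA^m(S)=\im\big[\cH^{m+d}i^!f_*\QQ^H_S\to\cH^{m+d}i^*f_*\QQ^H_S\big].$$
We denote by $\bA^m(E(k))$ the direct sum over the strata of codimension $k$.
\end{definition}

By (b) and Lemma \ref{image},
\begin{equation}\label{Asummand}
\bA^m(S)\cong\big(\cH^{m+d}f_*\QQ^H_S\big)_Z,
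\end{equation}
compatibly with the restriction to smaller strata. In particular, $\bA^m(S)$ is a variation of pure Hodge structure of weight $m$. Its fiber at $z$ is a subspace of $H^m(S_z)$.

\begin{proposition}\label{explicit}
If $f$ is adapted to $Z$, then the fiber at $z$ of the complex $\bA^m(E(\bullet))$ is the complex $A^m(E(\bullet))$ of the introduction.
\end{proposition}

\begin{proof}
Put $K=f_*\QQ_S^H$ and $a=m+d$. If $S$ is inner, then $K$ is supported on $Z$. Hence $i^!K=i^*K$, and the fiber of $\bA^m(S)$ is all of $H^m(S_z)$.

Suppose that $S$ is outer. Let $S'=\bigsqcup_{i\in I_Z}S\cap E_i$ and $K'=f_*\QQ^H_{S'}$. The components of $S'$ are smooth divisors in $S$, so there are Gysin and restriction morphisms
$$K'(-1)[-2]\to K\to K'.$$
As $K'$ is supported on $Z$, they induce
$$\cH^{a-2}K'(-1)\xrightarrow{\ \alpha\ }\cH^ai^!K\xrightarrow{\ \beta\ }\cH^ai^*K\xrightarrow{\ \gamma\ }\cH^aK'.$$
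Here $\im\beta=\bA^m(S)$ has weight $a$ as a Hodge module.

On fibers, $\gamma$ is the pullback $H^m(S_z)\to H^m(S'_z)$. The variety $S_z$ is projective, and $S'_z$ is smooth, projective and surjects onto it. The kernel of the pullback is therefore $W_{m-1}H^m(S_z)$ \cite[Proposition 8.2.5]{De74}. Thus the Hodge module $\ker\gamma$ has weights $<a$, and $\gamma$ is injective on $\im\beta$.

Let $e=\dim S$. We have $\DD K\cong K(e)[2e]$, and the Gysin morphism is dual to the restriction. Hence $\alpha$ is the dual of the map $\gamma$ in degree $2e-a$, twisted by $(-e)$. The kernel of that map has weights $<2e-a$, so $\coker\alpha$ has weights $>a$. The module $\im\beta/\im(\beta\alpha)$ is a quotient of $\coker\alpha$ and is pure of weight $a$, hence it is zero. We conclude that $\gamma$ maps $\bA^m(S)$ isomorphically onto $\im(\gamma\beta\alpha)$.

The composite $\gamma\beta\alpha$ is the Gysin morphism from $S'$ to $S$ followed by the restriction to $S'$. By the self-intersection formula, its diagonal entries are the cup products with $c_1(\shO_Y(E_i))$. By transversality, the other entries are the restriction to $S\cap E_i\cap E_{i'}$ followed by the Gysin morphism. These operations commute with passing to the fiber, because the inner strata are smooth over $Z$. So the fiber of $\gamma\beta\alpha$ is $\iota_S$. Finally, the identifications are given by restriction maps, and hence they commute with the differentials.
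\end{proof}

\subsection{General case}\label{general}
Let $j'\colon Y\smallsetminus E\hookrightarrow Y$ be the inclusion. We put the strata together to describe the complex
$$K_f=f_*j'_!\QQ^H_{Y\smallsetminus E}.$$

\begin{proposition}\label{key}
For all $k$ and $m$, there is an isomorphism of variations of Hodge structure
$$\big(\gr^W_{m+d}\cH^{k+m+d}K_f\big)_Z\cong H^k\big(\bA^m(E(\bullet))\big).$$
If $f$ is adapted to $Z$, then the Hodge number $h^{0,m}$ of this variation is $h^{0,m}\big(H_c^{m+k-1}(E_z^\circ)\big)$.
\end{proposition}

\begin{proof}
Let $e=\dim Y$. The weight filtration of $j'_!\QQ^H_{Y\smallsetminus E}[e]$ comes from the stupid filtration of the resolution
\begin{equation}\label{resolution}
0\to j'_!\QQ_{Y\smallsetminus E}\to\QQ_{E(0)}\to\QQ_{E(1)}\to\cdots.
\end{equation}
Its graded piece of weight $e-k$ is $\QQ^H_{E(k)}[e-k]$, and the connecting morphisms are, up to sign, the alternating sums of the restrictions. By (c), the module $\gr^W_a\cH^{k+a}K_f$ is the $k$-th cohomology of the complex
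$$0\to\cH^af_*\QQ^H_{E(0)}\to\cH^af_*\QQ^H_{E(1)}\to\cdots$$
of Hodge modules of weight $a$. Take $a=m+d$, apply the exact functor $P\mapsto P_Z$, and use (\ref{Asummand}). This gives the isomorphism.

Suppose now that $f$ is adapted to $Z$, so that Proposition \ref{explicit} applies. For an outer stratum, $A^m(S)$ is a quotient of $H^{m-2}(S'_z)(-1)$, whose Hodge types $(p,q)$ satisfy $p,q\geq1$. The $(0,m)$-part of $A^m(E(\bullet))$ is therefore the $(0,m)$-part of $R^m(\bullet)$, and we conclude by Lemma \ref{openfiber}.
\end{proof}

\section{Local study}

We return to the reduced divisor $D$ and the subvariety $Z\subseteq D$. We prove Theorem \ref{thmB} first, since Corollary \ref{corC} and Theorem \ref{thmA} are deduced from it.

\subsection{The difference between consecutive ideals}\label{difference}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $f$ is an isomorphism over $U$, we have
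$$K_f[n]=j_!\QQ^H_U[n]\cong(\DD M)(-n).$$
This is a mixed Hodge module, because $j$ is affine. Hence $\cH^aK_f=0$ for $a\neq n$, and by (a),
\begin{equation}\label{dualV}
\big(\gr^W_{n-l}\cH^nK_f\big)_Z\cong\big(\gr^W_{n+l}M\big)_Z^\vee(d-n)\cong\VV_{l,Z}.
\end{equation}
Apply Proposition \ref{key} with $m=r-l$, so that $m+d=n-l$. We obtain
$$H^k\big(\bA^{r-l}(E(\bullet))\big)\cong\big(\gr^W_{n-l}\cH^{n+k-l}K_f\big)_Z.$$
This is $\VV_{l,Z}$ for $k=l$, and zero otherwise. Together with Proposition \ref{explicit}, this proves the assertions about the complex. The formula for $v^{p,q}(Z)$ follows by taking the Euler characteristic of its $(p,q)$-part.

For the normal case, we use the exact sequence
\begin{equation}\label{constant}
0\to\QQ^H_D[n-1]\to j_!\QQ^H_U[n]\to\QQ^H_X[n]\to0.
\end{equation}
It shows that $\VV_{l,Z}\cong(\gr^W_{n-l}\QQ^H_D[n-1])_Z$ for $l\geq1$. View $g$ as a morphism to $X$, and let $K_g$ be the complex attached to $(\tilde D,G)$. There is an exact triangle
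$$K_g\to\QQ^H_D\to\QQ^H_{D_{\rm sing}}\xrightarrow{+1}.$$
By normality $\dim D_{\rm sing}\leq n-3$, so $\cH^a\QQ^H_{D_{\rm sing}}=0$ for $a\geq n-2$. Hence $\cH^{n-1}K_g\cong\QQ^H_D[n-1]$. Proposition \ref{key}, with $m=r-l$ and $k=l-1$, now gives $\VV_{l,Z}\cong H^{l-1}(\bA^{r-l}(G(\bullet)))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The sheaf $C_{l,p}(Z)$ is $F_{p-n}\IC_Z(\bH)$, where $\bH=\VV^\vee_{l,Z}(-r)$. The assertion on associated points follows from (a). Near a general point of $Z$, let $\partial_1,\ldots,\partial_r$ be coordinate vector fields normal to $Z$. The formula for the direct image under a closed embedding gives
\begin{equation}\label{generic}
F_{p-n}\IC_Z(\bH)=\bigoplus_{\nu\in\mathbb{N}^r}\big(\omega_Z\otimes F^{r-p+|\nu|}\bH\big)\,\partial^\nu.
\end{equation}
The filtration by $|\nu|$ has $\shO_Z$-modules as graded pieces, so the generic length is the sum of the ranks of the summands. The rank of $\Gr_F^{r-s}\bH$ is $v^{s,r-l-s}(Z)$, which vanishes for $s<0$. It is counted once for each $\nu$ with $|\nu|\leq p-s$, and there are $\binom{r+p-s}{r}$ such $\nu$. We conclude by Theorem \ref{thmB}.
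\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $p=0$, formula (\ref{generic}) says that $C_l(Z)$ is generically the $\shO_Z$-module $\omega_Z\otimes F^r\bH$, of rank $v^{0,r-l}(Z)$. The subsheaf $\mathscr{I}_Z\cdot C_l(Z)$ is then supported on a proper closed subset of $Z$, so it vanishes by (a). For the same reason, $C_l(Z)$ has no $\shO_Z$-torsion.

It remains to compute $h^{0,r-l}(\VV_{l,Z})$. Use Theorem \ref{thmB} and the last assertion of Proposition \ref{key}, with $m=r-l$. For $f$ we take $k=l$, which gives $H_c^{r-1}(E_z^\circ)$. For $g$ we take $k=l-1$, which gives $H_c^{r-2}(G_z^\circ)$.
\end{proof}

\begin{remark}
Suppose that $n\geq3$ and that $Z=\{x\}$ is the only singular point of $D$. All the strata of $G$ are inner, so the complex for $(\tilde D,G)$ is
$$A^{n-l}(\tilde D)\to H^{n-l}(G(1))\to H^{n-l}(G(2))\to\cdots.$$
For $l\geq3$ we get $\VV_{l,x}\cong\Gr^W_{n-l}H^{n-2}(G)$. For $l=2$ we get the quotient of $\Gr^W_{n-2}H^{n-2}(G)$ by the image of $H^{n-2}_G(\tilde D)\cong H^n(G)^\vee(1-n)$, and this group injects by \cite[Corollary 1.12]{St83}. Taking Hodge numbers, we recover \cite[Theorem B]{Ol23}. The correction term in that theorem is thus the contribution of the outer stratum $\tilde D$.
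\end{remark}

\subsection{Comparison with the link}

\begin{proof}[Proof of Theorem \ref{thmE}]
Put $w=n+l$ and $N=M/W_wM$. Shrink $X$ as in Section \ref{mhm}, and so that no strict support of $\gr^WM$ is a proper subset of $Z$. The functor $\cH^0i^*$ takes the largest quotient supported on $Z$, and it is right exact. In the exact sequence
$$\cH^{-1}i^*N\to\cH^0i^*W_wM\to\cH^0i^*M\to\cH^0i^*N,$$
the last term is a quotient of $N$, so it has weights $>w$. Similarly, $\cH^0i^*W_{w-1}M$ has weights $<w$, and therefore
$$\gr^W_w\cH^0i^*W_wM\cong\cH^0i^*\gr^W_wM\cong\VV_{l,Z}^\vee(-r).$$
Applying $\gr^W_w$, we obtain an exact sequence
\begin{equation}\label{linkseq}
\gr^W_w\cH^{-1}i^*N\to\VV_{l,Z}^\vee(-r)\to\gr^W_w\cH^0i^*M\to0.
\end{equation}
The fiber of the last term is $\Gr^W_{r+l}H^r(B_z\smallsetminus D)$. This proves the inequality.

Either hypothesis for equality implies that $F_{k-1-n}N$ vanishes on $X\smallsetminus Z$. Let $P$ be a summand of $\gr^WN$ with strict support. If $P$ is supported on $Z$, then $\cH^{-1}i^*P=0$. If not, then $F_{k-1-n}P=0$ by (a), and Lemma \ref{lowest} gives $F_{k-n}\cH^{-1}i^*P=0$. By induction along the weight filtration,
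$$F_{k-n}\cH^{-1}i^*N=0.$$
On a variation over $Z$, the step $F_{k-n}$ corresponds to $F^{r-k}$. The surjection in (\ref{linkseq}) is therefore an isomorphism on $F^{r-k}$. This gives the equality when $p=k$, and Hodge symmetry gives it when $q=k$.

Finally, for $k\geq1$, the ideal $I^{W_1}_{k-1}(D)$ is trivial exactly where the minimal exponent is greater than $k$ \cite{Ol23}. At such points $I_{k-1}^{W_l}(D)=I_{k-1}(D)=\OX$.
\end{proof}

\subsection{Example: Homogeneous singularities}\label{homogeneous}
Let $D\subseteq\CC^n$ be the cone over a reduced hypersurface $\Gamma\subseteq\PP^{n-1}$ with arbitrary singularities. Let $\pi\colon P\to\PP^{n-1}$ be a projective log-resolution of $\Gamma$ which is an isomorphism over its complement. Put $\Delta=\pi^{-1}(\Gamma)_{\rm red}$ and $\lambda=c_1(\pi^*\shO(1))$.

The total space $Y$ of $\pi^*\shO(-1)$ maps to $\CC^n$ through the blowup of the origin. This is a log-resolution of $(\CC^n,D)$ adapted to the origin. The fiber over the origin is the zero section $P$, and $E$ is the union of $P$ and the preimage of $\Delta$.

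\begin{proposition}\label{cones}
With $\Delta(0)=P$, we have
$$\VV_{l,0}\cong H^{l-1}\Big(H^{n-l}(\Delta(\bullet))\big/\lambda\cdot H^{n-l-2}(\Delta(\bullet))\Big).$$
If $n\geq3$, the summand of $C_l$ at the origin has length $h^{0,n-l}(H^{n-2}(\Gamma))$.
\end{proposition}

\begin{proof}
A stratum $T$ of $(P,\Delta)$ of codimension $k$ gives two strata of $(Y,E)$. One is $T$ itself, which is inner of codimension $k+1$. The other is its preimage, which is outer of codimension $k$, and has intersection map $-\lambda\colon H^{m-2}(T)(-1)\to H^m(T)$. Thus $A^m(E(\bullet))[1]$ is the cone of the inclusion of complexes
$$\lambda\cdot H^{m-2}(\Delta(\bullet))\subseteq H^m(\Delta(\bullet)),$$
and the first assertion follows from Theorem \ref{thmB}. For the second, note that $E_0^\circ=\PP^{n-1}\smallsetminus\Gamma$. Apply Theorem \ref{thmA} and the long exact sequence of the pair $(\PP^{n-1},\Gamma)$, using that $\Gr_F^0H^a(\PP^{n-1})=0$ for $a>0$.
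\end{proof}

When $\Gamma$ is smooth we can take $P=\PP^{n-1}$, and we get the familiar isomorphism
\begin{equation}\label{smoothcone}
\VV_{2,0}\cong H^{n-2}_{\rm prim}(\Gamma).
\end{equation}
In particular, $\VV_{2,0}\cong\QQ(-1)$ for the quadric cone $Q=(x_1x_2-x_3x_4=0)\subseteq\CC^4$.

\subsection{Optimality}
Both examples in this section come from adding a tangent hyperplane to $Q$. The composition factor at the origin survives, while the complement becomes a product of a torus and an affine space.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\varphi(y_1,\ldots,y_{p+q})$ be a form defining a smooth hypersurface $\Sigma\subseteq\PP^{p+q-1}$, of degree so large that $H^{p-1,q-1}_{\rm prim}(\Sigma)\neq0$. In $\CC^n=\CC^4\times\CC^{p+q}$, let
$$D=\big(x_1(x_1x_2-x_3x_4)\,\varphi=0\big),\qquad D'=(x_1x_2\,\varphi=0),$$
and let $\Gamma,\Gamma'\subseteq\PP^{n-1}$ be the corresponding hypersurfaces. The map that replaces $x_2$ by $x_2-x_3x_4/x_1$, and fixes the other coordinates, is an isomorphism
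$$\PP^{n-1}\smallsetminus\Gamma\cong\PP^{n-1}\smallsetminus\Gamma'.$$
Resolving the closure of its graph, we obtain a single pair $(P,\Delta)$ which is a log-resolution of both $\Gamma$ and $\Gamma'$. The construction of Section \ref{homogeneous} then gives log-resolutions of $D$ and of $D'$ adapted to the origin. In both, the fiber over the origin is $P$, stratified by $\Delta$.

The divisor $D'$ is invariant under translations in $x_3$. The finite set of its strict supports is then invariant as well, so the origin is not among them. Thus $v^{p,q}(0)=0$ for $D'$.

On the other hand, the mixed Hodge module $\shO_{\CC^n}(*D)$ contains $\shO_{\CC^4}(*Q)\boxtimes\shO_{\CC^{p+q}}[1/\varphi]$. It therefore has as a subquotient the external product of the two punctual Hodge modules given by (\ref{smoothcone}). This product is pure of weight $n+4$ and is supported at the origin. Hence $H^{p+q-2}_{\rm prim}(\Sigma)(-1)$ is a direct summand of $\VV_{4,0}$, and $v^{p,q}(0)\neq0$ for $D$.

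For $p=q=1$, the same argument works in $\CC^4$ if we omit $\varphi$ and the variables $y_i$.
\end{proof}

\begin{example}\label{sharp}
For $k\geq1$ and $n=2k+2$, let $D_k\subseteq\CC^n$ be defined by
$$h_k=x_1(x_1x_2-x_3x_4)+u_1w_1+\cdots+u_{k-1}w_{k-1}.$$
We show that
$$\tilde\alpha(D_k\smallsetminus\{0\})=k,\qquad H^n(B_0\smallsetminus D_k)=0,\qquad v^{k,k}(0)\neq0.$$
So the inequality of Theorem \ref{thmE} is strict for $p=q=k$.

We use two forms of the Thom--Sebastiani theorem. First, adding the square of a new variable increases the minimal exponent by $1/2$ \cite{Sa94}. Second, the vanishing cycles of a sum of functions in separate variables are the external product of the vanishing cycles, compatibly with monodromy \cite{Ma01}. For $uw$ the vanishing cycles are one-dimensional, with trivial monodromy. The perverse sheaf $\phi_{h_k}\QQ[n]$, with its monodromy, is therefore the direct image of $\phi_{h_1}\QQ[4]$ under $\CC^4\hookrightarrow\CC^n$.

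The two components of $D_1$ are smooth outside of the origin, and they are transversal outside of the $x_2$-axis. At a nonzero point of this axis, completing the square gives a local equation $y^2-x_3^2x_4^2$, whose minimal exponent is $\frac12+\frac12$. Hence $\tilde\alpha(D_1\smallsetminus\{0\})=1$, and the first claim follows.

The complement of $D_1$ is isomorphic to $(\CC^*)^2\times\CC^2$, so $H^4(B_0\smallsetminus D_1)=0$ by homogeneity. By the Wang sequence, $H^n(B_0\smallsetminus D_k)$ is the space of monodromy coinvariants in $H^{n-1}$ of the Milnor fiber. This space does not depend on $k$, which proves the second claim.

For the third, let $N$ be the logarithm of the monodromy on $\psi_{h_k,1}\QQ^H[n]$. We have $\ker N=\QQ^H_{D_k}[n-1]$, the perverse sheaf $\im N$ is isomorphic to $\phi_{h_k,1}\QQ[n]$ compatibly with $N$, and $W$ is the monodromy filtration centered at $n-1$ \cite[Section 5.1]{Sa88}, \cite[Corollary 2.24]{Sa90}. Therefore
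$$\gr^W_{n-2}\QQ^H_{D_k}[n-1]=(\ker N\cap\im N)/(\ker N\cap\im N^2).$$
As a perverse sheaf, this depends only on the vanishing cycles and their monodromy. By (\ref{dualV}) and (\ref{constant}), the dimension of $\VV_{2,0}$ is then independent of $k$. It is nonzero for $k=1$, because $\shO_{\CC^4}(*Q)\subseteq\shO_{\CC^4}(*D_1)$. Now $\VV_{2,0}$ has weight $2k$. By the first two claims and Theorem \ref{thmE}, it has no Hodge type $(p,q)$ with $\min\{p,q\}<k$. It is thus of type $(k,k)$.
\end{example}

\section{Extensions}

\subsection{Local cohomology}
The hypothesis that $D$ is a divisor served to concentrate the cohomology of $\bA^m(E(\bullet))$ in one degree. In general, each degree corresponds to a local cohomology module. Let $T\subsetneq X$ be any closed subset, and let $Z\subseteq T$. Let $f\colon Y\to X$ be a projective log-resolution of $(X,T)$, adapted to $Z$, which is an isomorphism over $U=X\smallsetminus T$, and put $E=f^{-1}(T)_{\rm red}$. We give $\cH^e_T(\OX)$ the mixed Hodge module structure of $\cH^ei_{T*}i_T^!\QQ^H_X[n]$.

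\begin{proposition}\label{loccoh}
For all $e$ and $l$,
$$\big(\gr^W_{n+l}\cH^e_T(\OX)\big)_Z\cong H^{l+1-e}\big(\bA^{r-l}(E(\bullet))\big)^\vee(-r).$$
The summand of $F_{-n}\gr^W_{n+l}\cH^e_T(\OX)$ indexed by $Z$ is a torsion-free $\shO_Z$-module of rank $h^{0,r-l}\big(H_c^{r-e}(E_z^\circ)\big)$.
\end{proposition}

\begin{proof}
The modules $\cH^e_T(\OX)$ and $\cH^{e-1}(j_*\QQ^H_U[n])$ differ at most by $\QQ^H_X[n]$, which has no component with support $Z$. The second module is $\DD(\cH^{n+1-e}K_f)(-n)$. Apply Proposition \ref{key} with $m=r-l$ and $k=l+1-e$. The last assertion then follows as in the proof of Theorem \ref{thmA}.
\end{proof}

\subsection{Rational coefficients}
Let $D$ be a reduced divisor again. Let $\cL$ be a $\QQ$-local system on $U$ with finite monodromy, seen as a variation of type $(0,0)$, and let $\overline{\cL}$ be its underived direct image to $Y$.

\begin{proposition}\label{twisted}
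Define $\VV_{l,Z}$ and $C_{l,p}$ using $j_*\cL^\vee[n]$ in place of $M$. Then Corollary \ref{corC}, and the assertions of Theorems \ref{thmA} and \ref{thmB} that concern $f$, hold with all the cohomology groups taken with coefficients in $\overline{\cL}$. The isomorphisms are functorial in $\cL$.
\end{proposition}

\begin{proof}
\'Etale locally on $Y$, the sheaf $\overline{\cL}$ is a direct summand of a sum of copies of $\kappa_*\QQ$, where $\kappa$ extracts roots of the equations of the $E_i$. The map $\kappa$ is finite, and the reduced preimage of every stratum is smooth. It follows that $\overline{\cL}|_S[\dim S]$ is the intersection complex of a variation of type $(0,0)$ with finite monodromy, for every stratum $S$. By transversality, the same holds on $S_z$ when $S$ is inner. We check the three places where the constant coefficients were used.

First, the tensor product of (\ref{resolution}) with $\overline{\cL}$ has pure terms, so it gives the weight filtration of $j'_!\cL[n]$. By (b), Lemma \ref{image} applies to $f_*(\overline{\cL}|_S)$. This gives the isomorphism in Proposition \ref{key}.

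Second, let $S$ be inner. By the decomposition theorem, $H^m(S_z,\overline{\cL})$ is a direct summand of the $m$-th cohomology of a smooth projective variety, possibly disconnected, which is generically finite over $S_z$. So it is pure of weight $m$, with Hodge types $p,q\geq0$. This gives Lemma \ref{openfiber} and the vanishing of the $(0,m)$-part of $\im\iota_S$ for outer strata. Through the Mayer--Vietoris spectral sequence, it also gives the description of $\ker\gamma$ in Proposition \ref{explicit}.

Third, invariants and coinvariants of a finite group agree. The pairing between $\overline{\cL}|_S$ and $\overline{\cL^\vee}|_S$ therefore makes them Verdier dual, up to the usual shift and twist. Under this duality, the Gysin morphism tensored with $\overline{\cL}$ is dual to the restriction morphism tensored with $\overline{\cL^\vee}$. This gives the bound on the weights of $\coker\alpha$ in Proposition \ref{explicit}.

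Since $j_!\cL[n]\cong\DD(j_*\cL^\vee[n])(-n)$ is a mixed Hodge module, the proofs in Section \ref{difference} now apply without change.
\end{proof}

Suppose that $D$ is the support of the divisor of a function $h$, and let $\cL$ be the direct image of the constant sheaf under the cover $t^b=h$ of $U$. The $\Dmod$-module underlying $j_*\cL^\vee[n]$ is $\bigoplus_{a=0}^{b-1}\OX(*D)h^{-a/b}$, with the filtrations used in \cite{MP19b} and \cite{Da25}. Taking eigenspaces for the group of the cover in Proposition \ref{twisted}, we obtain the graded pieces of the weight filtration of $\OX(*D)h^{-\alpha}$ for every $\alpha\in\QQ$.

\end{document}
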